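\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sav}{sav}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Accelerated Local Algorithm for Multi-commodity Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic local algorithm that either refutes a $k$-commodity demand $b$ or routes it up to a residual of $\epsilon\deg(v)$ per vertex and commodity, in $\tilde O(\|b\|_0+\epsilon^{-2}\|b\|_1)$ time. The previous bound, by Li and Saranurak~\cite{LS25}, was $\tilde O(\epsilon^{-2}\|b\|_0+\epsilon^{-3}\|b\|_1)$. On expanders our running time drops to $\tilde O(\|b\|_0+\epsilon^{-1}\|b\|_1)$, which we prove optimal up to logarithmic factors. As a consequence, the time for $(1+\epsilon)$-approximate $k$-commodity flow with total demand $D$ on an expander improves from $(m+\epsilon^{-3}k^3D)n^{o(1)}$ to $(m+k+\epsilon^{-1}kD)n^{o(1)}$.

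Our tool is an asynchronous form of optimistic Multiplicative Weights Update, in which every weight has its own clock. On any linear system with bounded entries, bounded row and column sparsity, and a nonnegative solution of $\ell_1$-norm $L$, it reaches additive error $\sigma$ in $\tilde O(L/\sigma)$ steps, whatever the dimension.
\end{abstract}

\section{Introduction}

In the concurrent multi-commodity flow problem, $k$ demands must be routed simultaneously through a graph with $n$ vertices and $m$ edges. A $(1+\epsilon)$-approximation takes $\tilde O(km/\epsilon)$ time on undirected graphs~\cite{She17} and $km^{1+o(1)}/\epsilon$ time on directed graphs~\cite{CGS25}. The product $km$ also appears in the recent algorithms of~\cite{HJL25,Kol26}. It can be traded for $(m+k)n$~\cite{Mad10}, or avoided at the price of a large constant approximation factor~\cite{HHL24}.

When the demand is small and capacities are unit, one can instead ask for a \emph{local} algorithm, whose running time depends on the demand rather than on the graph. Such an algorithm may leave $\epsilon\deg(v)$ units unrouted at each vertex $v$. For one commodity, local blocking flow and push-relabel~\cite{OZ14,HRW17} explore volume $O(\|b\|_1/\epsilon)$ using $\tilde O(1/\epsilon)$ distance labels, which takes $\tilde O(\epsilon^{-2}\|b\|_1)$ time. Li and Saranurak~\cite{LS25} found the first local algorithm for many commodities by localizing the unaccelerated method of Sherman~\cite{She13}. It runs in $O(\epsilon^{-2}\log n\,(\|b\|_0+\epsilon^{-1}\|b\|_1))$ time, and we know of no later improvement. The exponent of $\epsilon$ matters even for constant-accuracy applications, because the residuals of $k$ commodities add up and the algorithm must be called with error below $1/k$.

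We show that locality is compatible with acceleration. Let $\len(b)$ be the least total length $\sum_{e,j}|f_j(e)|$ of a feasible flow routing $b$, and let $\len(b)=m$ if there is no such flow. In either case $\len(b)\le m$.

\begin{theorem}[Informal version of Theorems~\ref{thm:multi}, \ref{thm:local-expander} and~\ref{thm:lower}]
For a $k$-commodity demand $b$ on a unit-capacity undirected graph, we can deterministically find either a certificate of infeasibility or a feasible flow with residual at most $\epsilon\deg(v)$ at every vertex $v$ in every commodity, in time
\[ \tilde O\big(\|b\|_0+\min\{\epsilon^{-2}\|b\|_1,\ \epsilon^{-1}\len(b)\}\big). \]
On a $\phi$-expander, $\tilde O(\|b\|_0+\epsilon^{-1}\phi^{-1}\|b\|_1)$ time suffices. Even for constant $\phi$ and randomized algorithms, $\Omega(\epsilon^{-1}\|b\|_1)$ time is necessary.
\end{theorem}

Thus any number of commodities can be handled as fast as local push-relabel handles one, up to logarithmic factors. Our first application replaces the term $\epsilon^{-3}k^3D$ in~\cite[Theorem~1.2]{LS25} by $\epsilon^{-1}kD$. The additive $k$ below is the cost of reading the input.

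\begin{theorem}\label{thm:expander}
Let $G$ be a unit-capacity $\phi$-expander and let $\epsilon\in(0,1)$. Suppose commodity $j\in[k]$ asks for $d_j\ge0$ units from $s_j$ to $t_j$, and let $D=\sum_jd_j$. A deterministic algorithm either certifies that this demand is infeasible or routes it with congestion $1+\epsilon$, in time
\[ (m+k+\epsilon^{-1}kD)\cdot\poly(1/\phi)\cdot2^{O(\sqrt{\log n\log\log n})}. \]
\end{theorem}

A feasible demand between distinct terminals has $D\le m$, so $\epsilon^{-1}kD$ never exceeds Sherman's $\epsilon^{-1}km$. The earlier term was below $\epsilon^{-1}km$ only for $D<\epsilon^2m/k^2$. Our second application needs no expansion. It goes below $km$ on any graph in which the demand has a short routing, although it leaves a small correction to the flow implicit.

\begin{theorem}\label{thm:general}
Let $b$ be a $k$-commodity demand on a connected unit-capacity undirected graph, and let $\epsilon\in(0,1)$. In $\tilde O(m+\|b\|_0+\epsilon^{-1}k\len(b))$ time, a randomized algorithm outputs either a certificate of infeasibility or a feasible flow $f$. In the second case, with high probability, $f$ extends to a routing of $b$ with congestion $1+\epsilon$, any one commodity of which can be computed from $f$ in $\tilde O(m)$ time.
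\end{theorem}

We note three limitations. On general graphs, the worst-case exponent of $1/\epsilon$ remains open between $1$ and $2$. Our bound carries $\log^4n$ where that of~\cite{LS25} carries $\log n$, so the gain in the $\|b\|_1$ term begins at $\epsilon\approx\log^{-3}n$. Finally, our algorithm is sequential, whereas theirs parallelizes.

\subsection{Our Techniques}

The algorithm of~\cite{LS25} runs $\tilde O(\epsilon^{-2})$ rounds of Multiplicative Weights Update (MWU), and stays local by treating small weights as zero. An accelerated method would need only $\tilde O(\epsilon^{-1})$ rounds. However, its iterates need not be sparse. Moreover, even on an expander the flow may have to spread over $\|b\|_1/\epsilon$ edges, so reaching $\epsilon^{-1}\|b\|_1$ total time means that a typical edge can be touched only $\tilde O(1)$ times.

We therefore dispense with rounds. Every variable and every constraint of a linear program holds a weight, and time runs continuously. A weight is recomputed at a rate proportional to the total weight in its neighborhood, so an edge carrying little flow is rarely visited. The work is then the time integral of the total weight. Subtracting $1$ from every gain acts as an $\ell_1$ penalty and makes the MWU potential bound this integral.

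The difficulty is that the weights are stale. To compensate, each update looks slightly ahead in the direction of its current gain. This produces a saving, which has to pay for the error caused by later changes of the neighbors. The payment can fail when a slow weight has a much faster neighbor, so we also recompute a weight once its neighborhood has been updated a fixed number of times. This rule at most doubles the work. To apply the solver to flows, we replace long sums by binary trees, which makes all rows and columns sparse. For expanders, we further show that every feasible demand has a short routing with \emph{no} increase in congestion.

Several ingredients are borrowed. Zeroing small weights is from~\cite{LS25}, and $\ell_1$ penalties are a known source of locality for PageRank~\cite{FRS19}, where accelerated local algorithms have recently been found~\cite{Zho26,CWY26}. Looking ahead, and cancelling one player's prediction error against the movement of the others, is the optimistic method of~\cite{RS13,SALS15}; see~\cite{ACC22} for a version with delays. The continuous-time view of regret appears in~\cite{KM17}, and event-triggered updates are common in control theory~\cite{Tab07}. The closest solvers are the randomized methods of~\cite{GK95,CJST20}, which sample coordinates according to their weights. For constant sparsity, in the notation of Theorem~\ref{thm:lp}, the methods of~\cite{CJST20} take $\tilde O(M^2)$ or $\tilde O(\sqrt{\mathrm{nnz}(A)}\,M)$ time after preprocessing. Our schedule takes $\tilde O(M)$.

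\subsection{Preliminaries}

We follow the notation of~\cite{LS25}. The graph $G=(V,E)$ is simple, undirected and unit-capacity, and has no isolated vertices. For $S\subseteq V$, we write $\partial S$ for the edges leaving $S$, and set $\delta S=|\partial S|$ and $\vol(S)=\sum_{v\in S}\deg(v)$. Edges are oriented arbitrarily, and column $(u,v)$ of the incidence matrix $B$ is $\one_u-\one_v$. We write $a^+=\max\{a,0\}$ and $a^-=(-a)^+$. Norms and inner products of matrices are entrywise, and $\|\cdot\|_0$ counts nonzeros.

A \emph{$k$-commodity source function} $b\in\R^{V\times[k]}$ has columns $b_j$, and $b_j(S)=\sum_{v\in S}b_j(v)$. It is a \emph{demand} if $b_j(V)=0$ for all $j$. A \emph{flow} $f\in\R^{E\times[k]}$ has \emph{congestion} $\max_e\sum_j|f_j(e)|$ and is \emph{feasible} if this is at most $1$. Its \emph{residual} is $r=b-Bf$, and it \emph{routes} $b$ if $r=0$. We call $b$ feasible if a feasible flow routes it.

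The graph is stored in adjacency arrays, and each edge knows its position in both of its arrays. Vectors are given by their nonzero entries. Operations on reals, including $\exp$ and $\ln$, have unit cost. We assume $k,1/\epsilon\le n^{O(1)}$; otherwise the logarithmic factors are in $nk/\epsilon$.

For \emph{potentials} $\psi\in\R^{V\times[k]}$, define
\[ \ell_\psi(u,v)=\max_j|\psi_j(u)-\psi_j(v)|,\qquad \val(\psi)=\langle\psi,b\rangle-\sum_{e\in E}(\ell_\psi(e)-1)^+. \]

\begin{fact}\label{fact:dual}
The minimum of $\|f\|_1+\langle\psi,b-Bf\rangle$ over feasible flows $f$ is $\val(\psi)$. If $b$ is feasible, then $\langle\psi,b\rangle\le\sum_e\ell_\psi(e)$ for all $\psi$, and $\len(b)=\max_\psi\val(\psi)$.
\end{fact}
\begin{proof}
An edge with load $\lambda=\sum_j|f_j(e)|\in[0,1]$ contributes at most $\lambda\ell_\psi(e)$ to $\langle\psi,Bf\rangle$. Equality holds if the whole load goes downhill in a commodity attaining $\ell_\psi(e)$. This proves the first two claims. The third follows from the first by linear programming duality.
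\end{proof}

A \emph{certificate of infeasibility} is a matrix $\psi$ with $\langle\psi,b\rangle>\sum_e\ell_\psi(e)$, as in~\cite{LS25}. Any $\psi$ with $\val(\psi)>m$ is one. Let $\psi^\tau$ be obtained by moving every entry of $\psi$ toward zero by $\tau$, stopping at zero. Then
\begin{equation}\label{eq:shrink}
\ell_{\psi^\tau}\le\ell_\psi\qquad\text{and}\qquad\langle\psi^\tau,b\rangle\ge\langle\psi,b\rangle-\tau\|b\|_1.
\end{equation}

\section{Accelerated Local Algorithm}

The new ideas do not depend on flows, so we first present them for a general sparse linear program. We then put multi-commodity flow into that form.

\subsection{Sparse Linear Programs}

\begin{theorem}[Local LP solver]\label{thm:lp}
Let $A$ have entries in $[-1,1]$ and fewer than $d$ nonzeros in each row and column, where $d\ge2$. Let $c$ be a vector indexed by the rows, let $L,\sigma>0$, and put $M=L/\sigma$. Suppose we are given the list of positive entries of $c$, and can query rows and columns of $A$ and entries of $c$. A deterministic algorithm outputs either
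\begin{enumerate}
\item a vector $y\ge0$ with $A^\top y\le\one$ and $\langle c,y\rangle>L$, or
\item a vector $x\ge0$ with $Ax\ge c-\sigma\one$.
\end{enumerate}
Apart from time linear in the list, it takes $O(1+d^5M\log(M+2))$ steps. Each step is a query, an arithmetic operation, or a search tree operation.
\end{theorem}

The first outcome proves that $Ax\ge c$ has no solution $x\ge0$ with $\|x\|_1\le L$. By scaling $c$ and $L$, we assume $\sigma=3$. We also assume $\|c^+\|_1\le dL$, since otherwise we can output $y_i=1/d$ on the rows with $c_i>0$ and zero elsewhere.

An \emph{index} is a row or a column, and we set $c_i=0$ for columns. Let $N(i)$ consist of $i$ and all indices that share a nonzero entry of $A$ with it. This relation is symmetric, and $|N(i)|\le d$.

\paragraph{Main Algorithm.}
Let $\eta=1/(16d^2)$ and $T=4\ln(L+2)$. Each index $i$ stores an exponent $\theta_i$, initially $-1$, which determines its \emph{weight} $z_i=(e^{\theta_i}-1)^+$. Write $y$ for the row weights and $x$ for the column weights. Define the \emph{gain} and the \emph{rate} of $i$ by
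\[
g_i=\begin{cases}c_i-(Ax)_i-1&\text{if $i$ is a row,}\\ (A^\top y)_i-1&\text{if $i$ is a column,}\end{cases}
\qquad\quad \omega_i=|c_i|+\sum_{j\in N(i)}(1+z_j).
\]
Note that $|g_i|\le\omega_i$. Time $t$ runs continuously from $0$, and we track
\[ q_i=-1+\int_0^tg_i,\qquad X=\int_0^tx,\qquad Y=\int_0^ty,\qquad Z=\int_0^t\|z\|_1. \]
Each index is \emph{asleep} or \emph{awake}, and starts asleep. It also has a \emph{counter}, and a \emph{clock} that advances at speed $\omega_i$; both start at $0$. Weights change only in \emph{refreshes}. To refresh $i$:
\begin{enumerate}
\item Set $\theta_i\gets q_i+\eta\,g_i/\omega_i$.
\item Declare $i$ asleep if $q_i\le-1/2$, and awake otherwise.
\item Reset the clock and counter of $i$ to $0$. Then increment the counter of every $j\in N(i)$.
\end{enumerate}
An index joins a first-in-first-out queue, unless it is already there, as soon as
\begin{itemize}
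\item[(a)] it is asleep and $q_i$ reaches $-1/4$, or
\item[(b)] it is awake and its clock reaches $\eta/2$, or
\item[(c)] it is awake and its counter reaches $2d$.
\end{itemize}
While the queue is nonempty, time is frozen and we remove and refresh its first index.

We stop when $t=T$ or $Z=6LT$. Let $\mu=\max\{1,\max_i(A^\top Y)_i\}$. If $\langle c,Y\rangle>L\mu$, we output $Y/\mu$, which is a valid first outcome. Otherwise we output $X/T$.

\paragraph{Multiplicative Weights Update analysis.}
An \emph{epoch} of $i$ opens with a refresh that leaves $i$ awake, and includes that refresh. It lasts until just before the next refresh of $i$, which \emph{closes} it, or until the present if there has been none. Write $w_i=1+z_i=e^{\theta_i^+}$.

\begin{lemma}[Stability]\label{lem:stable}
The following hold for every index $i$.
\begin{enumerate}
\item While $i$ is asleep, $q_i<0$ and $z_i=0$, and the refresh that wakes it leaves $z_i=0$. While $i$ is awake, $q_i\ge-1$.
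\item A refresh that closes an epoch of $i$ changes $\theta_i$ by at most $3\eta$.
\item An epoch of $i$ contains at most $3d$ refreshes of indices in $N(i)$. If its opening refresh reads the rate $\bar\omega$, then $\bar\omega/2\le\omega_i\le2\bar\omega$ throughout the epoch.
\end{enumerate}
\end{lemma}
\begin{proof}
A refresh sets $\theta_i$ within $\eta$ of $q_i$. A sleeping index has $q_i\le-1/4$, so the refreshes that put it to sleep or wake it set $\theta_i<0$. An epoch starts with $q_i>-1/2$, and during it $q_i$ moves by at most $\int\omega_i\le\eta/2$. This gives the first two claims.

The counter of an awake index $i$ is at most $2d$ when $i$ joins the queue. While $i$ waits, only the indices ahead of it are refreshed, once each, so the counter stays below $3d$. By the first two claims, a refresh of $j$ changes $w_j$ by a factor of at most $e^{3\eta}$. Hence $\omega_i$ stays within a factor $e^{9d\eta}\le2$ of $\bar\omega$.
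\end{proof}

Our potential function is $\Phi(u)=e^{u^+}-1-u^+$. It is nonnegative, nondecreasing and convex, and $z_i=\Phi'(\theta_i)$. Let $U$ be the number of refreshes so far. The next lemma is the core of the analysis: staleness costs only $\eta^2$ per refresh, however large the weights are.

\begin{lemma}[Asynchronous regret]\label{lem:regret}
At every stage, $\sum_i\Phi(q_i)\le\langle c,Y\rangle-Z+\eta^2U$.
\end{lemma}
\begin{proof}
The terms involving $A$ cancel in $\langle g,z\rangle$, so $\int_0^t\langle g,z\rangle=\langle c,Y\rangle-Z$. Define the \emph{loss} of an epoch of $i$ as the change in $\Phi(q_i)$ minus $\int g_iz_i$, both taken over the epoch. A sleeping index has $\Phi(q_i)=z_i=0$. It therefore suffices to bound the total loss of all epochs by $\eta^2U$.

Fix an epoch $P$ of $i$. Let $q,\bar g,\bar\omega$ be the values of $q_i,g_i,\omega_i$ read by its opening refresh, and let $q'$ be the value of $q_i$ at its end. Set
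\[ p=\eta\bar g/\bar\omega,\qquad\theta=q+p,\qquad w=e^{\theta^+},\qquad s=(\text{duration of }P)\cdot\bar\omega/\eta. \]
Since $\omega_i\ge\bar\omega/2$ and the clock never exceeds $\eta/2$, we have $s\in[0,1]$. Let $v=\sum|\Delta z_j|/\bar\omega$, where the sum runs over the refreshes in $P$ of indices $j\in N(i)$, and $\Delta$ denotes the change made by a refresh. Throughout $P$,
\begin{equation}\label{eq:drift}
|g_i-\bar g|\le v\bar\omega\qquad\text{and}\qquad|\omega_i-\bar\omega|\le v\bar\omega.
\end{equation}
If one of these refreshes changes $w_j$ to $w_j'$, then
\begin{equation}\label{eq:dz}
|\Delta z_j|\le\max\{w_j,w_j'\}\,|\Delta\theta_j|\qquad\text{and}\qquad\max\{w_j,w_j'\}\le\min\{2\bar\omega,\,2w_j\},
\end{equation}
using $w_j\le\omega_i$ and Lemma~\ref{lem:stable}. Only closing refreshes change weights, so $v\le3d\cdot2\cdot3\eta\le1$.

\emph{Step 1: the loss is an error minus a saving.}
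Integrating~\eqref{eq:drift} gives
\[ q'=q+s(p+\xi)=(1-s)q+s(\theta+\xi)\qquad\text{for some }|\xi|\le\eta v. \]
Let $\beta(u)=\Phi(u)-\Phi(\theta)-\Phi'(\theta)(u-\theta)$, which is convex and nonnegative. Define
\[ \err(P)=\eta^2wv^2\qquad\text{and}\qquad\sav(P)=s\beta(q). \]
Since $z_i=\Phi'(\theta)$ during $P$, the loss equals $\beta(q')-\beta(q)$. By convexity this is at most $s\beta(\theta+\xi)-s\beta(q)$. Within distance $\eta$ of $\theta$, the function $\Phi'$ has slope at most $e^\eta w\le2w$, so $\beta(\theta+\xi)\le w\xi^2$. Hence the loss of $P$ is at most $\err(P)-\sav(P)$.

\emph{Step 2: jumps are bounded by savings and errors.}
Suppose $P$ is closed by a refresh that reads $g',\omega'$ and sets the exponent to $\theta'=q'+p'$, where $p'=\eta g'/\omega'$. Define $\jump(P)=w(\theta'-\theta)^2$. If $P$ is not closed, let $\jump(P)=0$. By~\eqref{eq:drift} and $|g'|\le\omega'$,
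\[ |p'-p|\le\frac\eta{\bar\omega}\Big(|g'-\bar g|+\frac{|g'|}{\omega'}\,|\omega'-\bar\omega|\Big)\le2\eta v. \]
Thus $|\theta'-\theta|=|s(p+\xi)+p'-p|\le s|p|+3\eta v$, and so $\jump(P)\le2ws^2p^2+18\err(P)$.

If $\theta\ge\eta$, then $\Phi'$ has slope at least $e^{-\eta}w$ between $q$ and $\theta$. This gives $\beta(q)\ge wp^2/3$, and so $ws^2p^2\le3\sav(P)$. If $\theta<\eta$, then $w\le2$ and $ws^2p^2\le2\eta^2$. In both cases,
\begin{equation}\label{eq:jump}
\jump(P)\le6\sav(P)+18\err(P)+4\eta^2.
\end{equation}

\emph{Step 3: errors are a small fraction of jumps.}
Each refresh that contributes to $v$ closes some epoch $P'$, and~\eqref{eq:dz} gives $(\Delta z_j)^2\le4\bar\omega\jump(P')$. There are at most $3d$ such refreshes, and $w\le2\bar\omega$. By Cauchy--Schwarz,
\[ \err(P)\le\eta^2\cdot2\bar\omega\cdot\frac{3d}{\bar\omega^2}\sum_{P'}4\bar\omega\jump(P')=24d\eta^2\sum_{P'}\jump(P'). \]
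A refresh of $j$ lies in at most one epoch of each $i\in N(j)$, so each $P'$ occurs for at most $d$ epochs $P$. Also $24d^2\eta^2\le1/24$, and there are at most $U$ epochs. Summing over all epochs and using~\eqref{eq:jump},
\[ 24\sum_P\err(P)\le\sum_P\jump(P)\le6\sum_P\sav(P)+18\sum_P\err(P)+4\eta^2U. \]
Rearranging gives $\sum_P(\err(P)-\sav(P))\le\eta^2U$, and Step~1 completes the proof.
\end{proof}

\paragraph{Running time bound.}
We now charge the refreshes to the total weight.

\begin{lemma}\label{lem:count}
At every stage, $\eta^2U\le(LT+Z)/2$.
\end{lemma}
\begin{proof}
Let $Q_i=c_i^+T+\int_0^t\sum_{j\in N(i)}z_j$, so that $\sum_iQ_i\le d(LT+Z)$. We will use the bound
\[ g_i\le c_i^+-(c_i^-+1)+\sum_{j\in N(i)}z_j. \]
Before each refresh of type~(a), $q_i$ rises by at least $1/4$ while $i$ sleeps. Since $\int_0^tg_i^+\le Q_i$, index $i$ has at most $4Q_i\le dQ_i/\eta$ such refreshes.

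If $i$ is awake at time $t'\le t$, then $0\le q_i(t')+1\le Q_i-(c_i^-+1)t'$ by Lemma~\ref{lem:stable}. Hence
\[ \int_0^{t'}\omega_i\le Q_i+(c_i^-+d)t'\le(d+1)Q_i. \]
So $i$ has at most $2(d+1)Q_i/\eta\le3dQ_i/\eta$ refreshes of type~(b).

The counters receive at most $dU$ increments in total, and a refresh of type~(c) erases at least $2d$ of them. So at most $U/2$ refreshes have type~(c). Altogether $U\le8d\sum_iQ_i/\eta\le8d^2(LT+Z)/\eta$, and $8d^2\eta=1/2$.
\end{proof}

Since $Z\le6LT$ throughout, the algorithm stops after $O(d^4LT)$ refreshes. It remains to simulate continuous time. Between refreshes in $N(i)$, the value $q_i$, the clock of $i$ and the integral of $z_i$ are linear in $t$. We store these linear functions in a search tree keyed by $i$, and the time of the next event (a) or (b) of each index in a second search tree. We store $Z$ as a linear function too. A refresh changes at most $d$ records.

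An index with $c_i\le1$ needs no record until some index in $N(i)$ is refreshed, because until then $g_i=c_i-1\le0$. At most $dL$ indices have $c_i>1$. Hence the simulation and the final test take $O(1+d^5LT)$ steps.

\paragraph{Final parameters.}
The following lemma checks our choice of $T$ and completes the proof of Theorem~\ref{thm:lp}.

\begin{lemma}[Approximation]
If $\langle c,Y\rangle\le L\mu$ when the algorithm stops, then $A(X/T)\ge c-3\cdot\one$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the maximum of $q_i^+$ over the columns. A column has $q_i=-1-t+(A^\top Y)_i$, so $\mu\le1+T+\gamma$. The function $Lu-\Phi(u)$ is maximized at $u=\ln(1+L)$, so $L\gamma\le L\ln(1+L)+\Phi(\gamma)$. As $T\ge1+\ln(1+L)$, we obtain
\[ \langle c,Y\rangle\le L\mu\le2LT+\sum_{\text{columns }i}\Phi(q_i). \]
Combining this with Lemmas~\ref{lem:regret} and~\ref{lem:count} gives
\[ \sum_{\text{rows }i}\Phi(q_i)+\frac Z2\le\frac52LT. \]
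In particular $Z\le5LT$, so the algorithm stopped at $t=T$. Since $e^T=(L+2)^2e^{T/2}\ge(4L+4)T$, we have $\Phi(T)>\frac52LT$. Every row therefore satisfies
\[ T\ge q_i=-1+(c_i-1)T-(AX)_i. \]
Dividing by $T\ge1$ proves the claim.
\end{proof}

\subsection{Multi-commodity}

We now prove our main theorem. Its input and output are the same as in~\cite{LS25}.

\begin{theorem}[Accelerated local flow]\label{thm:multi}
Let $b\in\R^{V\times[k]}$ be a source function on a unit-capacity undirected graph, and let $\epsilon\in(0,1)$. A deterministic algorithm outputs either
\begin{enumerate}
\item a certificate of infeasibility for $b$, or
\item a feasible flow whose residual satisfies $|r_j(v)|\le\epsilon\deg(v)$ for all $v\in V$ and $j\in[k]$.
\end{enumerate}
Its running time is $O\big(\|b\|_0\log n+\min\{\epsilon^{-2}\|b\|_1,\ \epsilon^{-1}\len(b)\}\log^4n\big)$.
\end{theorem}

With Section~\ref{sec:general} in mind, we control the residual on a general family $\mathcal C$ of vertex sets. Theorem~\ref{thm:multi} uses the singletons. Assume that every $S\in\mathcal C$ has $\delta S\ge1$, and that each edge lies in at most $\rho$ of the boundaries $\partial S$. Each boundary is stored as an array, and each edge knows its positions and directions in these arrays. The nonzero values $b_j(S)$ are given in a sorted array of length $N_b$.

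\begin{lemma}\label{lem:cuts}
Given $\Lambda\in(0,m]$, in deterministic $O(1+N_b+\rho^6\epsilon^{-1}\Lambda\log^4n)$ time we can find either a feasible flow with $|r_j(S)|\le\epsilon\,\delta S$ for all $S\in\mathcal C$ and $j\in[k]$, or coefficients $\pi_{S,j}$ such that the potentials $\psi_j=\sum_S\pi_{S,j}\one_S$ satisfy
\begin{equation}\label{eq:cert}
\val(\psi)>\Lambda+\frac\epsilon2\sum_{S,j}|\pi_{S,j}|\,\delta S.
\end{equation}
\end{lemma}

\paragraph{Main Algorithm.}
A \emph{summation tree} over a list of variables is a balanced binary tree with those variables as leaves. Each internal node has a new variable, and two inequalities that force it to equal the sum of its children. Our program has a variable $x_{a,j}$ for each direction $a$ of each edge and each commodity $j$, together with the following trees and constraints.
\begin{enumerate}
\item For each edge $e$, a tree over its $2k$ variables with root $\mathrm{load}_e$, and the constraint $-\mathrm{load}_e\ge-1$.
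\item For each $S\in\mathcal C$ and $j\in[k]$, a tree over the variables $x_{a,j}$ with $a$ leaving $S$, and a tree over those with $a$ entering $S$. Their roots $\mathrm{out}_{S,j}$ and $\mathrm{in}_{S,j}$ obey the two constraints
\begin{equation}\label{eq:conserve}
\pm(\mathrm{out}_{S,j}-\mathrm{in}_{S,j})\ge\pm b_j(S)-\tfrac\epsilon2\,\delta S.
\end{equation}
\end{enumerate}
Write this system as $Ax\ge c$. All trees have depth at most $K=\lceil\log_2(2km)\rceil$. We apply Theorem~\ref{thm:lp} with
\[ L=H\Lambda,\quad\text{where }H=1+(\rho+1)K,\qquad\text{and}\qquad\sigma=\frac\epsilon{2K+6}. \]

\paragraph{Infeasibility certificate.}
Suppose the solver returns $y$. Let $y_{S,j,\pm}$ be its entries on the rows~\eqref{eq:conserve}, and set $\pi_{S,j}=(y_{S,j,+}-y_{S,j,-})/H$.

Take any feasible flow $f$. Define $x\ge0$ by placing the positive and negative parts of $f$ on the leaves and the exact sums on the internal nodes. Each leaf lies in at most $\rho+1$ trees, so $\|x\|_1\le H\|f\|_1$. This $x$ satisfies all rows except possibly~\eqref{eq:conserve}. Therefore
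\[
H\Lambda<\langle c,y\rangle=\langle y,c-Ax\rangle+\langle A^\top y,x\rangle
\le H\Big(\langle\psi,b-Bf\rangle-\frac\epsilon2\sum_{S,j}|\pi_{S,j}|\,\delta S+\|f\|_1\Big).
\]
Minimizing over $f$ and applying Fact~\ref{fact:dual} gives~\eqref{eq:cert}.

\paragraph{Rounding the flow.}
Suppose instead that the solver returns $x$. The errors in the tree of an edge could add up to $2k\sigma$. We cancel them by lowering each variable slightly: let
\[ \hat x_{a,j}=(x_{a,j}-(K+1)\sigma)^+\qquad\text{and}\qquad f_j(u,v)=\hat x_{(u,v),j}-\hat x_{(v,u),j}. \]

\begin{lemma}[Approximation]
The flow $f$ is feasible, and $|r_j(S)|\le\epsilon\,\delta S$ for all $S\in\mathcal C$ and $j\in[k]$.
\end{lemma}
\begin{proof}
Fix an edge $e$, and let $W$ be the set of its leaves on which $\hat x$ is positive. We may assume $W\ne\emptyset$. These leaves have at most $K|W|$ ancestors in the tree of $e$, and each ancestor is at least the sum of its children minus $\sigma$. Adding these inequalities and using $x\ge0$,
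\[ \sum_{(a,j)\in W}x_{a,j}\le\mathrm{load}_e+K|W|\sigma\le1+(K+1)|W|\sigma. \]
So the values $\hat x$ on $e$ sum to at most $1$.

Now fix $S$ and $j$. Their two trees have $\delta S-1$ internal nodes each, so each root is within $(\delta S-1)\sigma$ of the sum of its leaves. The rows~\eqref{eq:conserve} are violated by at most $\sigma$. Passing from $x$ to $\hat x$ changes the net flow of commodity $j$ on an edge by at most $(K+1)\sigma$. In total, $|r_j(S)|\le\frac\epsilon2\delta S+(K+3)\sigma\,\delta S=\epsilon\,\delta S$.
\end{proof}

\paragraph{Running time bound.}
Rows of $A$ have at most $3$ nonzeros and columns have at most $2\rho+2$, so we may take $d=2\rho+3$. The matrix is never written down. In a tree with $s$ leaves, number the nodes $1,\dots,2s-1$ and give each node $i<s$ the children $2i$ and $2i+1$. A row or column is then found by index arithmetic in $O(\rho)$ time, and an entry of $c$ by binary search. Only rows~\eqref{eq:conserve} with $b_j(S)\ne0$ can have $c_i>0$, so these can be listed in $O(N_b)$ time.

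We have $M=O(\rho\,\epsilon^{-1}\Lambda\log^2n)$. The solver makes $O(\rho^4M\log n)$ refreshes, and each costs $O(\rho\log n)$ time. This proves Lemma~\ref{lem:cuts}.

\paragraph{Final parameters.}
To prove Theorem~\ref{thm:multi}, assume $b\ne0$ and let $\mathcal C$ be the singletons. Then $\rho=2$, and the boundary arrays are the adjacency arrays. Sort the entries of $b$ once, and let $\Lambda^*=\min\{m,2\|b\|_1/\epsilon\}$. Apply Lemma~\ref{lem:cuts} with $\Lambda=\min\{2^{i-1}\|b\|_1,\Lambda^*\}$ for $i=0,1,\dots$, until it returns a flow or has been run with $\Lambda^*$.

There are $O(\log n)$ calls. If $b$ is feasible, then $\len(b)\ge\|b\|_1/2$, and Fact~\ref{fact:dual} rules out~\eqref{eq:cert} once $\Lambda\ge\len(b)$. If $b$ is infeasible, then $\Lambda^*\le m=\len(b)$. In both cases the values of $\Lambda$ sum to $O(\min\{\|b\|_1/\epsilon,\len(b)\})$, which gives the stated running time.

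It remains to obtain a certificate when the call with $\Lambda^*$ returns $\psi$. If $\Lambda^*=m$, then $\psi$ is one already. Otherwise $\Lambda^*=\tau\|b\|_1$ for $\tau=2/\epsilon$. Let $W=\{v:\max_j|\psi_j(v)|>\tau\}$, so that $\vol(W)\le\frac\epsilon2\sum_{v,j}|\psi_j(v)|\deg(v)$. Only edges touching $W$ have $\ell_{\psi^\tau}(e)>0$. By~\eqref{eq:shrink} and~\eqref{eq:cert},
\[ \sum_e\ell_{\psi^\tau}(e)\le\sum_e(\ell_\psi(e)-1)^++\vol(W)<\langle\psi,b\rangle-\tau\|b\|_1\le\langle\psi^\tau,b\rangle. \]
Thus $\psi^\tau$ is a certificate of infeasibility, and Theorem~\ref{thm:multi} follows.

\section{Multi-commodity Flow on Expanders}

Throughout this section $G$ is a \emph{$\phi$-expander}, meaning that $\delta S\ge\phi\vol(S)$ whenever $\vol(S)\le m$. We use the short-path form of the Leighton--Rao theorem.

\begin{theorem}[\cite{LR99}; see also \cite{KS02}]\label{thm:lr}
There is $h=O(\phi^{-1}\log n)$, depending only on $\phi$ and $n$, with the following property. In a $\phi$-expander one can simultaneously send $\deg(u)\deg(v)/(2m)$ units from $u$ to $v$, for all ordered pairs $(u,v)$, on paths of at most $h$ edges and with at most $h$ units on any edge.
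\end{theorem}

\paragraph{Short routings.}
The shortening lemma of Kolman and Scheideler~\cite{KS02} reduces the length of all flow paths to $O(h/\epsilon)$ while raising the congestion to $1+\epsilon$. That would cost us another factor of $1/\epsilon$. We show that for the \emph{total} length no such tradeoff is needed.

\begin{lemma}\label{lem:short}
Every feasible $b$ on a $\phi$-expander has $\len(b)\le5h\|b\|_1$.
\end{lemma}
\begin{proof}
Since $\len(b)\le m$, we may assume $m\ge4h\|b\|_1$. By Fact~\ref{fact:dual}, it suffices to show $\val(\psi)\le5h\|b\|_1$ for every $\psi$. Write $\ell=\ell_\psi$, which is a pseudometric on $V$.

Let $R$ be the least radius for which some ball $X=\{v:\ell(o,v)\le R\}$ has volume greater than $m$. By minimality, for every $u$ the set $\{v:\ell(u,v)\ge R\}$ has volume at least $m$. The columns of $b$ sum to zero, so we may shift each $\psi_j$ to have $\psi_j(o)=0$. Define
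\[ a(v)=\ell(o,v)=\max_j|\psi_j(v)|,\qquad\tau=2R+3h,\qquad W=\{v:a(v)>\tau\}. \]
We split $\ell$ into a far part $\ell'=\ell_{\psi^\tau}$ and a near part
\[ \lambda(u,v)=\min\big\{\ell(u,v),\ (\tau-a(u))^++(\tau-a(v))^+\big\}. \]
The function $(\tau-a)^+$ is nonnegative and $1$-Lipschitz with respect to $\ell$, so $\lambda$ obeys the triangle inequality.

We claim that $\ell(u,v)\ge\ell'(u,v)+\lambda(u,v)$. If $u,v\notin W$ then $\ell'(u,v)=0$, and if $u,v\in W$ then $\lambda(u,v)=0$. If $u\in W$ and $v\notin W$, then the right side is at most $(a(u)-\tau)+(\tau-a(v))\le\ell(u,v)$. This proves the claim. Since $\ell'$ vanishes on edges not touching $W$, it follows that
\[ \sum_e(\ell(e)-1)^+\ge\sum_e\ell'(e)+\Sigma-\vol(W),\qquad\text{where }\Sigma=\sum_e(\lambda(e)-1)^+. \]
By~\eqref{eq:shrink} and the feasibility of $b$, we also have $\langle\psi,b\rangle\le\tau\|b\|_1+\sum_e\ell'(e)$. Hence
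\begin{equation}\label{eq:val}
\val(\psi)\le\tau\|b\|_1+\vol(W)-\Sigma.
\end{equation}

Along a $u$--$v$ path of at most $h$ edges, the values $(\lambda(e)-1)^+$ sum to at least $(\lambda(u,v)-h)^+$. So Theorem~\ref{thm:lr} gives
\[ h\Sigma\ge\sum_{(u,v)\in V\times V}\frac{\deg(u)\deg(v)}{2m}\,(\lambda(u,v)-h)^+. \]
Note that $\tau-a\ge R+3h$ on $X$. The pairs in $W\times X$ therefore have $\lambda\ge3h$, and contribute at least $h\vol(W)$. The pairs with $u\in X$ and $\ell(u,v)\ge R$ have $\lambda\ge R$, and contribute at least $\frac m2(R-h)^+\ge2h\|b\|_1(R-h)$. These two sets of ordered pairs are disjoint, so $\Sigma\ge\vol(W)+2(R-h)\|b\|_1$. Substituting into~\eqref{eq:val} gives $\val(\psi)\le5h\|b\|_1$.
\end{proof}

\begin{theorem}\label{thm:local-expander}
On a $\phi$-expander, in deterministic $O(\|b\|_0\log n+\epsilon^{-1}\phi^{-1}\|b\|_1\log^5n)$ time we can either certify that $b$ is infeasible or find a feasible flow with $|r_j(v)|\le\epsilon\deg(v)$ for all $v$ and $j$.
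\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:cuts} to the singletons with $\Lambda=\min\{m,5h\|b\|_1\}$. If it returns $\psi$, then $\val(\psi)>\Lambda$. By Fact~\ref{fact:dual} and Lemma~\ref{lem:short}, such a $\psi$ proves that $b$ is infeasible.
\end{proof}

\paragraph{Routing the residual.}
We complete the flow in the same way as~\cite{LS25}. The following result is stated there as Theorem~3.1, where it is attributed to Chang, Huang and Su~\cite{CHS24}.

\begin{theorem}[Expander routing]\label{thm:routing}
There is $\Gamma=\poly(1/\phi)\cdot2^{O(\sqrt{\log n\log\log n})}$ such that the following holds. Given $N$ weighted source--sink pairs in a $\phi$-expander, with total weight at most $\alpha\deg(v)$ at each vertex $v$, one can route all of them with congestion $\alpha\Gamma$ in deterministic $(m+N)\Gamma$ time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
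Let $b_j=d_j(\one_{s_j}-\one_{t_j})$, and run Theorem~\ref{thm:local-expander} with error $\tilde\epsilon=\epsilon/(k\Gamma)$. This takes $\tilde O(k+\epsilon^{-1}kD\Gamma/\phi)$ time. If it returns a flow $f$, the same expression bounds $\|r\|_0$.

For each $j$, greedily match the positive entries of $r_j$ against the negative ones. This gives at most $\|r_j\|_0$ weighted pairs, with total weight $|r_j(v)|$ at each $v$. Theorem~\ref{thm:routing} with $\alpha=k\tilde\epsilon$ routes the pairs of all commodities together with congestion $\epsilon$, in $(m+\|r\|_0)\Gamma$ time. Adding these flows to $f$ routes $b$ with congestion $1+\epsilon$ within the claimed time.
\end{proof}

\paragraph{Lower bound.}
Finding a path between two vertices of an expander can take about $\sqrt n$ queries~\cite{AGJL24}. A faster local algorithm is thus forced to disperse its flow. We make this precise with the generic group argument of Shoup~\cite{Sho97}. Fix an infinite family of Cayley graphs of constant degree $d_0$ and constant $\phi$~\cite{LPS88}. For these graphs $h=\Theta(\log n)$, since $h$ is at least the diameter.

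\begin{theorem}\label{thm:lower}
Let $G$ be a graph in this family with randomly permuted vertex labels. Suppose $\epsilon\le1/(2d_0h)$ and $k/\epsilon\le\sqrt n$. There is a feasible demand with $\|b\|_0=2k$ and $\|b\|_1=2k/h$ on which any algorithm for the task of Theorem~\ref{thm:local-expander} that takes fewer than $Q=\|b\|_1/(4d_0\epsilon)$ steps succeeds with probability $o(1)$.
\end{theorem}
\begin{proof}
Order each adjacency array by generator. Commodity $j$ sends $1/h$ units from the vertex $s_j$ labeled $2j-1$ to the vertex $t_j$ labeled $2j$. This is feasible by Theorem~\ref{thm:lr}: follow the paths out of $s_j$, then the paths out of $t_j$ in reverse, and scale by $1/(d_0h)$. Note that $k\le Q=o(\sqrt n)$.

Let the algorithm finish by querying the endpoints of all edges in its output. It still makes $O(Q)$ queries, each revealing the neighbors of one vertex. Call a label a \emph{root} if it is a terminal or is queried before it has been seen. Consider an ideal experiment in which each root is placed uniformly at random in its own private copy of $G$, and newly seen vertices receive fresh random labels. By translation invariance, the transcript is independent of the positions of the roots. So two seen vertices in different copies are the same group element with probability $1/n$, and some such collision occurs with probability $O(Q^2/n)=o(1)$. The real and ideal experiments can be coupled to agree until a collision occurs.

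Hence, with probability $1-o(1)$, for every $j$ the component $C$ of $s_j$ in the support of $f_j$ does not contain $t_j$. A correct output then has $1/h=r_j(C)\le\epsilon d_0|C|$. So $|C|\ge1/(\epsilon d_0h)\ge2$, and $f_j$ uses at least $1/(2\epsilon d_0h)$ edges. Summing over $j$, the output has at least $Q$ nonzero entries, which cannot be written in fewer than $Q$ steps.
\end{proof}

\section{Multi-commodity Flow on General Graphs}\label{sec:general}

Without expansion, a residual that is small at every vertex may still be expensive to route. Following Sherman~\cite{She13}, we replace the singletons by a congestion approximator.

\begin{theorem}[\cite{RST14,Pen16}]\label{thm:approximator}
For a connected undirected graph, a randomized $\tilde O(m)$ time algorithm finds a family $\mathcal C$ of nonempty proper subsets of $V$, with each vertex in $\log^{O(1)}n$ of them. With high probability, every single-commodity demand $r$ with $|r(S)|\le\delta S$ for all $S\in\mathcal C$ can be routed with congestion $\alpha=\log^{O(1)}n$. Moreover, any single-commodity demand can be routed with at most twice the optimal congestion in $\tilde O(m)$ time, with high probability.
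\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Compute $\mathcal C$, which has $\rho=\log^{O(1)}n$. The boundary arrays and the nonzero values $b_j(S)$ take $\tilde O(m+\|b\|_0)$ time to build. Apply Lemma~\ref{lem:cuts} with error $\epsilon/(2k\alpha)$, starting from $\Lambda=\epsilon/k$ and doubling $\Lambda$ up to a cap of $m$, until it returns a flow. If the call with $\Lambda=m$ returns coefficients, they describe a certificate of infeasibility. If $b$ is feasible, then by Fact~\ref{fact:dual} a flow is returned once $\Lambda\ge\len(b)$. In either case the total time is $\tilde O(m+\|b\|_0+\epsilon^{-1}k\len(b))$.

Suppose a flow $f$ is returned. By Theorem~\ref{thm:approximator}, each residual $r_j$ can be routed with congestion $\epsilon/(2k)$, and a routing $\tilde f_j$ with congestion $\epsilon/k$ can be computed in $\tilde O(m)$ time without reference to the other commodities. The flows $f_j+\tilde f_j$ together route $b$ with congestion $1+\epsilon$.
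\end{proof}

The corrections cannot be listed explicitly within this time bound. For $k$ tiny demands between the two ends of a path, $\len(b)$ is arbitrarily small, yet every routing has $km$ nonzero entries.

\begin{thebibliography}{AGJL24}\small
\bibitem[ACC22]{ACC22} R.~Ao, S.~Cen, and Y.~Chi. Asynchronous gradient play in zero-sum multi-agent games. arXiv:2211.08980.
\bibitem[AGJL24]{AGJL24} N.~Alon, A.~Gr{\o}nlund, S.~F.~J{\o}rgensen, and K.~G.~Larsen. Sublinear time shortest path in expander graphs. MFCS 2024.
\bibitem[CGS25]{CGS25} L.~Chen, A.~Graur, and A.~Sidford. Accelerated approximate optimization of multi-commodity flows on directed graphs. arXiv:2503.24373.
\bibitem[CHS24]{CHS24} Y.-J.~Chang, S.-E.~Huang, and H.-H.~Su. Deterministic expander routing: faster and more versatile. PODC 2024.
\bibitem[CJST20]{CJST20} Y.~Carmon, Y.~Jin, A.~Sidford, and K.~Tian. Coordinate methods for matrix games. arXiv:2009.08447.
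\bibitem[CWY26]{CWY26} G.~Cui, Z.~Wei, and M.~Yang. Revisiting local push: faster algorithms and optimal query complexity for PageRank and effective resistance. arXiv:2609.12076.
\bibitem[FRS+19]{FRS19} K.~Fountoulakis, F.~Roosta-Khorasani, J.~Shun, X.~Cheng, and M.~Mahoney. Variational perspective on local graph clustering. Math.\ Programming, 2019.
\bibitem[GK95]{GK95} M.~Grigoriadis and L.~Khachiyan. A sublinear-time randomized approximation algorithm for matrix games. Oper.\ Res.\ Letters, 1995.
\bibitem[HHL+24]{HHL24} B.~Haeupler, D.~E.~Hershkowitz, J.~Li, A.~Roeyskoe, and T.~Saranurak. Low-step multi-commodity flow emulators. arXiv:2406.14384.
\bibitem[HJL+25]{HJL25} B.~Haeupler, Y.~Jiang, Y.~Long, T.~Saranurak, and S.~Wang. Parallel $(1+\epsilon)$-approximate multi-commodity mincost flow in almost optimal depth and work. arXiv:2510.20456.
\bibitem[HRW17]{HRW17} M.~Henzinger, S.~Rao, and D.~Wang. Local flow partitioning for faster edge connectivity. SODA 2017.
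\bibitem[KM17]{KM17} J.~Kwon and P.~Mertikopoulos. A continuous-time approach to online optimization. J.\ Dynamics and Games, 2017.
\bibitem[Kol26]{Kol26} V.~Kolmogorov. Multiplicative weights for mixed block constraints and maximum multicommodity flow. arXiv:2611.01920.
\bibitem[KS02]{KS02} P.~Kolman and C.~Scheideler. Improved bounds for the unsplittable flow problem. SODA 2002.
\bibitem[LPS88]{LPS88} A.~Lubotzky, R.~Phillips, and P.~Sarnak. Ramanujan graphs. Combinatorica, 1988.
\bibitem[LR99]{LR99} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. J.~ACM, 1999.
\bibitem[LS25]{LS25} J.~Li and T.~Saranurak. Local Sherman's algorithm for multi-commodity flow. arXiv:2501.10632.
\bibitem[Mad10]{Mad10} A.~Madry. Faster approximation schemes for fractional multicommodity flow problems via dynamic graph algorithms. STOC 2010.
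\bibitem[OZ14]{OZ14} L.~Orecchia and Z.~A.~Zhu. Flow-based algorithms for local graph clustering. SODA 2014.
\bibitem[Pen16]{Pen16} R.~Peng. Approximate undirected maximum flows in $O(m\,\mathrm{polylog}(n))$ time. SODA 2016.
\bibitem[RS13]{RS13} A.~Rakhlin and K.~Sridharan. Optimization, learning, and games with predictable sequences. NIPS 2013.
\bibitem[RST14]{RST14} H.~R\"acke, C.~Shah, and H.~T\"aubig. Computing cut-based hierarchical decompositions in almost linear time. SODA 2014.
\bibitem[SALS15]{SALS15} V.~Syrgkanis, A.~Agarwal, H.~Luo, and R.~Schapire. Fast convergence of regularized learning in games. NIPS 2015.
\bibitem[She13]{She13} J.~Sherman. Nearly maximum flows in nearly linear time. FOCS 2013.
\bibitem[She17]{She17} J.~Sherman. Area-convexity, $\ell_\infty$ regularization, and undirected multicommodity flow. STOC 2017.
\bibitem[Sho97]{Sho97} V.~Shoup. Lower bounds for discrete logarithms and related problems. EUROCRYPT 1997.
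\bibitem[Tab07]{Tab07} P.~Tabuada. Event-triggered real-time scheduling of stabilizing control tasks. IEEE Trans.\ Automatic Control, 2007.
\bibitem[Zho26]{Zho26} B.~Zhou. Accelerated local algorithms for personalized and regularized PageRank. arXiv:2609.14918.
\end{thebibliography}

\end{document}
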